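# Almost cyclic elements of arbitrary order in Weil representations of finite classical groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Martino and Zalesski determined the semisimple elements of prime-power order that are almost cyclic in an irreducible Weil representation of a finite linear, unitary or symplectic group. We remove both hypotheses on the element. The resulting classification covers every cross characteristic and excludes none of their groups. Its proof uses no computer calculation. Outside small rank, it gives the almost cyclic elements in all irreducible cross-characteristic representations of these groups.

## 1. Introduction

A matrix is *cyclic* if its minimal and characteristic polynomials agree. It is *almost cyclic* if it is similar to $\operatorname{diag}(\alpha I,A)$ with $A$ cyclic.

Throughout, $q$ is a power of a prime $p$, and $F$ is an algebraically closed field of characteristic $\ell\ne p$, possibly $0$. The group $G$ is one of
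$$GL_n(q)\ (n\ge3),\qquad GU_n(q)\ (n\ge 3),\qquad Sp_{2n}(q)\ (n\ge2,\ q\text{ odd}),$$
with natural module $V$ and centre $Z$. We let $M$ be an irreducible Weil $FG$-module of dimension $D>1$. The Weil modules of groups between $SL_n$ and $GL_n$, or between $SU_n$ and $GU_n$, are restrictions of these. Twisting by a linear character does not affect almost cyclicity, and we ignore it.

### Previous results

- Di Martino and Zalesski classified the almost cyclic unipotent elements in cross characteristic [1]. They then classified the almost cyclic semisimple elements *of prime-power order* on Weil modules [2, Theorem 1.1].
- Di Martino, Pellegrini and Zalesski [3] treated the other cross-characteristic representations of groups of Lie type, again for elements of prime-power order.
- For elements of any order, but *in characteristic $0$*, Katz and Tiep [11] determined the almost quasisimple irreducible groups containing an element with simple spectrum, and analysed such elements in Weil representations. Their monograph [12] also treats groups containing an element with eigenvalue multiplicities at most $2$, again in characteristic $0$.

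We classify the almost cyclic elements on $M$ with no restriction on the element or on $\ell\neq p$. We claim no novelty for the special cases covered by these works.

### Statement of results

**Theorem A.** *Let $G=GL_n(q)$ and $g\in G\setminus Z$. Then $g$ is almost cyclic on $M$ if and only if $\langle g\rangle$ is transitive on the points of $\mathbb P(V)$, or $(n,q,\ell)=(3,2,7)$ and $|g|=4$.*

Now let $G$ be unitary or symplectic. For a non-degenerate subspace $W$, write $G(W)$ for its isometry group. Let $g=su$ be the Jordan decomposition. Grouping each primary component of $s$ with its dual gives an orthogonal decomposition of $V$ into *blocks* $V_i$. We write $g_i=s_iu_i$ for the restriction of $g$ to $V_i$.

We have $C_G(s)=\prod C_i$, where $C_i$ is $GL_r(Q)$, $GU_r(Q)$ or $Sp_{2r}(Q)$, with $Q$ a power of $q$ and $|V_i|=Q^{2r}$. The last case occurs only for $G$ symplectic and $s_i=\pm1$, and then $Q=q$. The centre $T_i$ of $C_i$ is cyclic of order $Q-1$, $Q+1$ or $2$ respectively, and acts freely on $V_i\setminus\{0\}$. Put $T=\prod T_i$. We say that $V_i$ has

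- **type A** if $C_i=GU_1(Q)$;
- **type H** if $C_i=GL_1(Q)$;
- **type J** if $C_i$ is $GU_2(p)$, $GU_3(2)$, $Sp_2(p)$ or $Sp_4(3)$, and $u_i$ is regular unipotent in $C_i$ (a single Jordan block on its natural module).

**Theorem B.** *Let $G$ be unitary or symplectic and $g\in G\setminus Z$. Then $g$ is almost cyclic on $M$ if and only if either $g$ appears in Table 1, or $T=\langle s\rangle Z$ and the list of blocks is one of the following:*

1. *A, J, A+A or A+J;*
2. *H, or H+A with $G(V_2)=GU_1(q)$;*
3. *H+A or H+J, with $G(V_2)\in\{GU_2(2),Sp_2(3)\}$ and $D=(q^n-1)/|Z|$.*

*In case (1) the element $g$ is cyclic on $M$. In cases (2) and (3) its minimal polynomial has degree at least $D-1$.*

Table 1 lists elements up to conjugacy and multiplication by $Z$. The symbol $\perp$ refers to a decomposition into two non-degenerate planes, $u_1,u_2$ are unipotent (possibly trivial), and $c$ is any generator of $Z$.

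**Table 1.**

| $G$ | $D$ | $g$ |
|---|---|---|
| $GU_3(2)$ | $2,3$ | any element |
| $GU_4(2)$ | $5$ | transvection; regular unipotent; $u_1\perp\operatorname{diag}(c,c^{-1})$; $u_1\perp cu_2$, unless $u_1=u_2=1$ and $\ell\ne3$ |
| $GU_4(2)$ | $6$ | $I\perp cI$; $u_1\perp\operatorname{diag}(c,c^{-1})$ with $u_1\ne1$ |
| $GU_5(2)$ | $10$ | three blocks of type A, of dimensions $3,1,1$, provided $\ell\neq3$ |
| $Sp_4(3)$ | $4$ | transvection; $u_1\perp u_1^{-1}$; $I\perp w$ with $w$ of order $4$; $u_1\perp -u_2$, unless $u_1=u_2=1$ and $\ell\ne2$ |
| $Sp_4(3)$ | $5$ | $u_1\perp u_1^{-1}$; $u_1\perp-u_2$ with $u_1,u_2$ both trivial or both non-trivial |

Type J produces infinite families of almost cyclic elements that are neither semisimple nor unipotent. For example, their orders modulo $Z$ include $p(p^{n-1}+1)$ in $Sp_{2n}(p)$, and $9(3^{n-2}+1)$ and $3(3^{n-1}-1)$ in $Sp_{2n}(3)$ for $n\ge3$. If $q$ is not prime, every almost cyclic element is semisimple.

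**Corollary C.** *Suppose $n\ge8$, or $n\ge5$ and $q\ge4$. Let $G'\le H\le G$, let $\phi$ be any irreducible $F$-representation of $H$ of degree greater than $1$, and let $g\in H\setminus Z$. Then $\phi(g)$ is almost cyclic if and only if $\phi$ is a Weil representation and $g$ is as in Theorem A or B.*

The proof of Theorem B has two main steps. The invariant factors of any element on the total Weil module commute with reduction modulo $\ell$ (Lemma 1). Splitting off one block then describes $M$ through an induced module, uniformly in $\ell$ (Lemma 5).

## 2. Linear algebra

We regard a space with an invertible operator as an $F[x]$-module $Y$. Let $\deg Y$ be the degree of the minimal polynomial. Let $m(Y)$ be the largest dimension of an eigenspace, which is also the number of non-constant invariant factors. We write $\xi Y$ for $Y$ with the operator multiplied by $\xi$, and $[\xi_1,\dots,\xi_k]$ for a diagonal module. The group of $k$th roots of unity is $\mu_k$.

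**(L1)** $Y$ is almost cyclic if and only if every invariant factor other than the last has degree at most $1$, if and only if $(x-\alpha)Y$ is cyclic for some $\alpha$. So the property passes to submodules and quotients.

**(L2)** If $Y\neq0$ is almost cyclic, then $\dim Y=\deg Y+m(Y)-1$. In particular, some $x-\alpha$ has rank $\deg Y-1$.

**(L3)** Suppose $Y'$ embeds in $Y$. If $Y\oplus Y'$ is almost cyclic, then $Y'$ is scalar. If $Y$ is cyclic, then $Y\oplus Y'$ is almost cyclic if and only if $\dim Y'\le1$.

**(L4)** If $A,B$ are invertible of size at least $2$, and $A\otimes B$ is almost cyclic and non-scalar, then $A$ and $B$ are cyclic.

The first two facts follow from the Jordan form. For (L3), note that $Y'\oplus Y'$ has its minimal polynomial as a repeated invariant factor. For (L4) (compare [2, §2]), suppose $A$ has a two-dimensional space of eigenvectors for some $\alpha$. Then $A\otimes B$ contains $\alpha B\oplus\alpha B$, so $B$ is scalar. The same argument then makes $A$ scalar.

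## 3. Proof of Theorem A

Let $\Omega=\mathbb P(V)$. For $\lambda\in\operatorname{Hom}(Z,F^\times)$, let $P_\lambda$ be the $\lambda$-eigenspace of $Z$ on $F[V\setminus\{0\}]$. This is a monomial module on $\Omega$. The Weil modules are the $P_\lambda$ with $\lambda\ne1$ and the module $P^0/(P^0\cap\langle\mathbf 1\rangle)$, where $P^0$ is the sum-zero submodule of $P_1=F\Omega$ and $\mathbf 1$ is the all-one vector [8]. If $\langle g\rangle$ is transitive on $\Omega$, then $P_\lambda$ is cyclic, and so is $M$.

Conversely, let $g$ be almost cyclic, of order $d$ modulo $Z$. A vector whose annihilator is the minimal polynomial of $g$ gives a cycle of length $d$ on $\Omega$, which we call the long cycle. Let $\varepsilon=\sum(k-1)$, summed over the lengths $k$ of the other cycles. Every $g-\alpha$ has rank at least $d-1+\varepsilon$ on $P_\lambda$, whereas some $g-\alpha$ has rank at most $d-1$ on $M$. Hence $\varepsilon\le2$, and $\varepsilon=0$ if $\lambda\ne1$.

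If $g$ fixes a point $a$, then $P^0\cong F[\Omega\setminus\{a\}]$ as a $\langle g\rangle$-module, so $\varepsilon\le1$. If it fixes a second point $b$, then $P^0/(P^0\cap\langle\mathbf 1\rangle)$ is isomorphic to $F[\Omega\setminus\{a\}]$ or $F[\Omega\setminus\{a,b\}]$, so $\varepsilon=0$.

*Suppose $g$ is irreducible.* All cycles have length $d$. If there were two or more, $\varepsilon\le2$ would give $|\Omega|\le6$. So $\langle g\rangle$ is transitive.

*Suppose $g$ is reducible and has no fixed point.* Then $n\ge4$, and at most four points lie outside the long cycle. A proper invariant subspace omits at least eight points, so it misses the long cycle. Hence there is exactly one proper non-zero invariant subspace, and it has dimension $2$. Thus $V\cong\mathbb F_q[x]/(f^2)$ with $f$ an irreducible quadratic. This gives $d\le p(q+1)<|\Omega|-4$, a contradiction.

*Suppose $g$ has a fixed point.* Then it fixes a hyperplane $W$, and $\varepsilon\le1$.

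If $\varepsilon=0$, the long cycle lies outside $W$, since otherwise $g$ would be scalar. So $g$ is scalar on $W$. Each cycle then lies on a projective line, giving $d\le q$. But $g$ fixes at most one point outside $W$, so $d\ge q^{n-1}-1>q$, a contradiction.

If $\varepsilon=1$, the cycle type is $(d,2,1)$. As $W$ contains at least three points and omits at least four, it contains exactly three. So $(n,q)=(3,2)$ and $|g|=4$. Elements of order $4$ in $GL_3(2)$ do have cycle type $(4,2,1)$. For them $M=[1,-1,-1,i,-i]$ if $\ell=7$, and there is one more eigenvalue $1$ otherwise. ∎

## 4. The total Weil module

From here until Section 7, $G$ is unitary or symplectic. In this section we allow all $n\ge1$.

The total Weil module $\omega=\omega_V$ has dimension $q^n$. It is a module for $E\rtimes G$, where $E$ is the Heisenberg group of $V$, a $p$-group acting irreducibly. In characteristic $\ell$ it is the reduction of any $(E\rtimes G)$-stable lattice. Let $\chi$ be its complex character. We use these standard facts [4, 13].

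**(W1)** $\operatorname{End}_F(\omega)$ is the permutation module $F[V]$. Indeed, $E$ is $V\times\mathbb F_q$ or $\{(v,a):a+a^q=(v,v)\}$, with $G$ acting on the first coordinate. So $V$ has a $G$-invariant set of lifts to $E$, and these give a basis of $\operatorname{End}_F(\omega)$. In particular $|\chi(g)|^2=|\ker(g-1)|$, and only $g=1$ acts as a scalar.

**(W2)** If $V=W\perp W'$, then $\omega_V$ restricts to $\omega_W\otimes\omega_{W'}$.

**(W3)** In the unitary case, $\chi(g)=(-1)^n(-q)^{\dim\ker(g-1)}$.

**(W4)** In the symplectic case, $\chi$ takes values in the quadratic subfield of $\mathbb Q(\mu_p)$. If $g-1$ is invertible, $\chi(g)$ is the quadratic character of $(-1)^n\det(g-1)$. A transvection of $Sp_2(p)$ has eigenvalues $\zeta^{a^2}$ for $a\in\mathbb F_p$, where $\zeta$ is some primitive $p$th root of unity.

The next lemma develops the centraliser count of Hall and Higman [9].

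**Lemma 1.** *For every $g\in G$, the invariant factors of $g$ on $\omega$ over $F$ are the reductions of its invariant factors in characteristic $0$.*

*Proof.* Let $A$ be the matrix of $g$ on a lattice over a discrete valuation ring $\mathcal O$, and let $N=q^n$. Let $\Delta_j(A)$ be the monic gcd, over the fraction field, of the $j\times j$ minors of $xI-A$. It lies in $\mathcal O[x]$ and divides these minors there. So its reduction divides $\Delta_j(\bar A)$.

Over any field, the centraliser algebra of an $N\times N$ matrix has dimension $N+2\sum_{j<N}\deg\Delta_j$. By (W1), for both $A$ and $\bar A$ this dimension is the number of orbits of $\langle g\rangle$ on $V$. So each divisibility is an equality. ∎

**Lemma 2.** *Suppose $V$ is a single block of $g=su$, and let $T=\langle\tau\rangle$. As a module for $T\times\langle u\rangle$,*
$$\omega\cong(FT\otimes U)\oplus R.$$
*Here $U$ is a $\langle u\rangle$-module of dimension $\lfloor q^n/|T|\rfloor$, and $u$ is trivial on $R$. For some linear character $\rho$ of $T$, we have $R=\rho$ if $q^n\equiv1\pmod{|T|}$, and $R=(\tau-\rho(\tau))FT$ otherwise. In both cases $R$ is non-zero and embeds in $FT$. In the unitary case $\rho=1$.*

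*Proof.* Work first in characteristic $0$. Write $q^n=b|T|+\delta$ with $\delta=\pm1$, taking $\delta=1$ if $|T|=2$. Let $a_\theta$ be the multiplicity of the character $\theta$ of $T$. As $T$ acts freely on $V\setminus\{0\}$, (W1) gives
$$\sum a_\theta^2=1+(q^{2n}-1)/|T|.$$
Hence $\sum(a_\theta-b)=\delta$ and $\sum(a_\theta-b)^2=1$. So $\chi=\delta\rho$ on $T\setminus\{1\}$ for some $\rho$. In the unitary case $\rho=1$ by (W3).

By (W3) and (W4), $\chi(yu^j)=\chi(y)$ for $1\ne y\in T$. Thus $\chi-\delta(\rho\otimes1)$ vanishes on $T\times\langle u\rangle$ outside $\langle u\rangle$. The multiplicity of $\theta\otimes\xi$ in it is therefore independent of $\theta$, which gives the decomposition.

Now $\tau u$ generates $T\times\langle u\rangle$. On the part of the displayed module where $u$ acts as $\xi$, its invariant factors are copies of $x^{|T|}-\xi^{|T|}$, together with one divisor of $x^{|T|}-1$ if $\xi=1$. The polynomials for different $\xi$ remain coprime modulo $\ell$. So Lemma 1 gives the decomposition over $F$. ∎

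Since $\ell\ne p$, the element $u$ is diagonalisable on $U$, and its eigenvalues can be computed in characteristic $0$. We have $U=0$ exactly in type A, and $U=[1]$ in type H.

**Lemma 3.** *The module $U$ is multiplicity-free if and only if the block has type A, H or J, or $u=1$ and $C_G(s)$ is $GU_2(2)$ or $Sp_2(3)$. In the last case $T=Z$ and $U=[1]$. In type J the eigenvalues on $U$ are as follows, and none equals $1$.*

| $C_G(s)$ | eigenvalues of $u$ on $U$ |
|---|---|
| $GU_2(p)$ | $\mu_p\setminus\{1\}$ |
| $Sp_2(p)$ | $\zeta^a$, for $a$ a non-zero square modulo $p$ |
| $GU_3(2)$ | $\pm i$ |
| $Sp_4(3)$ | a primitive cube root of $1$, and a coset of $\mu_3$ consisting of primitive ninth roots |

*Proof.* Multiplicity-freeness requires $\dim U\le|u|$. The order $|u|$ is bounded by any power of $p$ that is at least the dimension of the natural module of $C_G(s)$. This excludes:

- $GL_r(Q)$ with $r\ge2$, where $\dim U>Q^{r-1}\ge|u|$;
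- $GU_r(Q)$ with $r\ge3$ and $(r,Q)\ne(3,2)$, where $\dim U>Q^{r-2}\ge|u|$;
- $Sp_{2r}(Q)$ with $r\ge2$ and $(r,Q)\ne(2,3)$, where $\dim U>Q^{r-1}\ge|u|$.

For $GU_2(Q)$ and $Sp_2(Q)$, the dimension of $U$ is $Q-1$ or $(Q-1)/2$, and $|u|\le p$. So $Q=p$, and $u\ne1$ unless $\dim U=1$. For $Sp_2(p)$ the spectrum is given by (W4). In $GU_2(p)$, an element $u\neq1$ is conjugate to its non-trivial powers, so $\chi(u)=\pm p$ by (W1). As $\chi(u)=(p+1)\operatorname{tr}_U(u)+1$, we get $\operatorname{tr}_U(u)=-1$, which gives the spectrum.

In $GU_3(2)$, (W3) gives $U=[-1,-1]$ for a transvection and $U=[i,-i]$ for a regular unipotent element.

In $Sp_4(3)$ we have $\dim U=4$, so we need $|u|=9$, that is, $u$ regular. Then $u^3$ is a transvection, and acts on $U$ as $[1,\zeta,\zeta,\zeta]$ by (W2) and (W4). By Galois invariance, $u$ has all three cube roots of $\zeta$ as eigenvalues. The fourth eigenvalue $\eta\in\mu_3$ satisfies $|2\eta+1|^2=|\chi(u)|^2=3$, so $\eta\ne1$. ∎

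**Lemma 4.** *(a) The element $g$ is cyclic on $\omega$ if and only if $V$ is a single block of type A or J and $T=\langle s\rangle$.*

*(b) If $g$ has at least two blocks and is almost cyclic on $\omega$, then $G=GU_2(2)$.*

*Proof.* Suppose first that there is one block. If $U=0$, then $\omega=R$ has dimension $|T|-1\ge2$. It is cyclic exactly when $s$ generates $T$. If $U\ne0$, then Lemma 2 shows that $\omega$ is cyclic exactly when $s$ generates $T$ and $U\oplus[1]$ is multiplicity-free. By Lemma 3 the latter condition means type J.

Now let $g$ have at least two blocks and be almost cyclic. By Lemma 1 we may assume $\ell=0$. By (L4), each $g_i$ is cyclic on $\omega_{V_i}$, so $s_i$ generates $T_i$. The spectrum of $g_i$ then contains a full coset of $\mu_{|Z|}$, unless $G(V_i)=GU_1(q)$, when it is $\mu_{q+1}\setminus\{1\}$. In every case it contains two elements of one coset.

Each $\omega_{V_i}\otimes\omega_{V_j}$ with $i\ne j$ is almost cyclic. If one of the two spectra contained a full coset, the product would have a full coset of repeated eigenvalues. So all blocks are one-dimensional. Then $\omega_{V_i}\otimes\omega_{V_j}$ has eigenvalue $1$ with multiplicity $q$, and $q$ other eigenvalues with multiplicity $q-1$. Thus $g$ is not cyclic, and $q=2$. The $s_i$ are distinct generators of a group of order $3$, so $n=2$. ∎

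### The irreducible Weil modules

For $\lambda\in\operatorname{Hom}(Z,F^\times)$ put
$$N_\lambda=\sum_{z\in Z}\lambda(z)^{-1}z,\qquad M_\lambda(V)=N_\lambda\,\omega_V .$$
Lemma 2 with $g=1$ gives
$$\dim M_\lambda(V)=\lfloor q^n/|Z|\rfloor+\dim N_\lambda R. \tag{4.1}$$
The last term is $0$ or $1$. If $R=\rho$, it is $1$ exactly when $\lambda=\rho$ and $|Z|\neq 0$ in $F$. Otherwise it is $1$ exactly when $\lambda\ne\rho$.

In characteristic $0$ the $M_\lambda(V)$ are the usual Weil modules. In characteristic $\ell$, the lattice $N_{\tilde\lambda}\omega_{\mathcal O}$ maps onto $M_\lambda(V)$ for every lift $\tilde\lambda$ of $\lambda$. By (4.1), $M_\lambda(V)$ is therefore the reduction of an ordinary Weil module of least dimension among those whose central character lifts $\lambda$. For the groups of Theorem B, these reductions are the irreducible modular Weil modules [2, §5.1], [6], [10]. So from now on $M=M_\lambda(V)$.

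## 5. Splitting off a block

Fix a block $V_1$, with $U,R,\rho,\tau$ as in Lemma 2. In this section and the next, $V_2$ denotes $V_1^\perp$, which may be zero or a sum of several blocks. Write $\omega_2=\omega_{V_2}$, and identify $Z$ with the scalars on each non-zero summand. Define:

- $e$, the order of $s_1$ modulo $Z$, and $z=s_1^e\in Z$;
- $t=|T_1:\langle s_1\rangle Z|$, so that $et=|T_1/Z|$;
- $h=z^{-1}g_2^{\,e}\in G(V_2)$, and $m$, the largest dimension of an eigenspace of $h$ on $\omega_2$;
- $X=N_\lambda(FT_1\otimes\omega_2)$ and $X'=N_\lambda(R\otimes\omega_2)$, with the operator $(s_1,g_2)$.

**Lemma 5.**

*(a) $M\cong(U\otimes X)\oplus X'$, and $X'$ embeds in $X$. If $R=\rho$, then $X'\cong\rho\otimes M_{\lambda/\rho}(V_2)$. Otherwise $X'=(\tau-\rho(\tau))X$.*

*(b) If $f_1,\dots,f_m$ are the non-constant invariant factors of $\lambda(z)h$ on $\omega_2$, then*
$$X\cong\bigoplus_{i=1}^m\big(F[x]/(f_i(x^e))\big)^{t}.$$

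*(c) $X$ is cyclic if and only if $T=\langle s\rangle Z$ and $V_2$ is zero or a single block of type A or J.*

*Proof.* Part (a) follows from (W2) and Lemma 2.

(b) We have $X=\bigoplus_{y\in T_1/Z}N_\lambda(y\otimes\omega_2)$, and each summand is isomorphic to $\omega_2$ as a $G(V_2)$-module. The operator permutes the summands in $t$ cycles of length $e$. Its $e$th power is $(z,z)(1,h)$, which acts on each summand as $\lambda(z)h$. So each cycle contributes $F[x]\otimes_{F[x^e]}\omega_2$.

(c) By (b), $X$ is cyclic if and only if $t=1$ and $h$ is cyclic on $\omega_2$. This settles the case $V_2=0$, so let $V_2\neq0$.

Write $T=T_1\times T'$. The Jordan decomposition of $h$ is $s'u_2^e$, where $s'=z^{-1}s_2^e$ and $p\nmid e$. We have $\langle s\rangle Z\cap T'=\langle s'\rangle$. So $T=\langle s\rangle Z$ if and only if $t=1$ and $T'=\langle s'\rangle$.

Whenever $s_2\in\langle s'\rangle$, the elements $s_2$ and $s'$ generate the same algebra of endomorphisms of $V_2$. Then $g_2$ and $h$ have the same blocks, types and group $T'$, and (c) follows from Lemma 4(a). It remains to see that either side of (c) implies $s_2\in\langle s'\rangle$.

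This is clear if $T'=\langle s'\rangle$. If $h$ is cyclic, Lemma 4(a) shows that $u_2^e$ is a single Jordan block in $C_{G(V_2)}(s')$, and that $s'$ generates the centre of this group. The semisimple element $s_2$ lies in this group and commutes with $u_2^e$, so it is central. ∎

### Sufficiency of (1)–(3)

In each of these cases $X$ is cyclic by Lemma 5(c), where $V_1$ is the first block listed.

If $V_1$ has type A, then $M=X'$ is cyclic.

If $V=V_1$ has type J, then $M$ embeds in $(U\oplus[1])\otimes X$. This module is cyclic, because $U\oplus[1]$ is multiplicity-free and the eigenvalues on $X$ have order prime to $p$.

Finally, let $V_1$ have type H, and assume only that $X$ is cyclic. Then $M=X\oplus X'$. By (L3), it is almost cyclic if and only if $\dim M_{\lambda/\rho}(V_2)\le1$, and then $\deg M\ge D-1$. By (4.1) this inequality always holds if $V_2=0$ or $G(V_2)=GU_1(q)$. Otherwise it requires $G(V_2)=GU_2(2)$ or $Sp_2(3)$, where it is equivalent to $D=\dim X+1=(q^n-1)/|Z|$. We have proved:

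**(H)** *If $V_1$ has type H and $X$ is cyclic, then $g$ is almost cyclic on $M$ exactly in cases (2) and (3).*

## 6. Necessity, and Table 1

Every matrix of size at most $3$ is almost cyclic, which settles $GU_3(2)$. We exclude this group from now on. The computations for the other groups in Table 1 decide almost cyclicity in both directions.

### 6.1. Reduction to small blocks

**Lemma 6.** *Suppose $V_1$ and $V_2$ are blocks of type J, with modules $U_1,U_2$ not both one-dimensional, and $T=\langle s\rangle Z$. Then $g$ is not almost cyclic on $M$.*

*Proof.* Suppose it is, and let $\dim U_1\ge\dim U_2$. Under $s$, the module $B=N_\lambda FT$ is cyclic of dimension $|T/Z|\ge2$. It contains $B'=N_\lambda(FT_1\otimes R_2)$, which has dimension at least $|T_1/Z|$. By Lemma 2, $M$ contains
$$(U_1\otimes U_2\otimes B)\oplus(U_1\otimes B').$$
By (L3), $U_1\otimes U_2$ is multiplicity-free. Let $\Xi$ be the set of eigenvalues common to $U_1$ and $U_1\otimes U_2$. Then $M$ contains two independent copies of the cyclic module $\bigoplus_{\xi\in\Xi}\xi B'$. So
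$$|\Xi|\cdot|T_1/Z|\le1. \tag{6.1}$$

We use the table in Lemma 3. Suppose $|u_1|=p^2$, so that the spectrum of $U_1$ contains a coset of $\mu_p$. If $|u_2|=p^2$, then $U_1\otimes U_2$ is not multiplicity-free. If $|u_2|=p$, this coset lies in $\Xi$, contrary to (6.1).

So $|u_1|=|u_2|=p$, with $p$ odd and $\dim U_1\dim U_2\le p$. There are two possibilities.

- $p=5$ and both dimensions are $2$. Multiplicity-freeness forces $U_1=[\zeta^{\pm1}]$ and $U_2=[\zeta^{\pm2}]$. Then $|\Xi|=2$.
- $p=3$, $C_1=GU_2(3)$ and $C_2=Sp_2(3)$. Then $|\Xi|=1$ and $|T_1/Z|=2$.

Both contradict (6.1). ∎

Call a block $V_1$ *small* if one of the following holds:

- (α) $s_1$ is scalar and $G(V_1)$ is $GU_2(2)$ or $Sp_2(3)$;
- (β) $V_1$ has type A and $G(V_1)$ is $GU_1(q)$, $GU_3(2)$, $Sp_2(3)$ or $Sp_2(5)$.

**Lemma 7.** *Suppose $g$ is almost cyclic on $M$, $s\notin Z$, and $g$ is not as in (1)–(3). Then every block $V_1$ is small. If $G(V_1)$ is $GU_3(2)$ or $Sp_2(5)$, then $m=2$.*

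*Proof.* If $e=1$ and $\dim U\le1$, then $V_1$ is small, by the formula for $\dim U$. Two cases remain.

*Case 1: $e\ge2$ and $U\ne0$, or $e=1$ and $\dim U\ge2$.* We claim that $U$ and $X$ are cyclic.

If $e\ge2$, the module $U\otimes X$ is induced from $F[x^e]$, so its invariant factors are polynomials in $x^e$. None is linear, so $U\otimes X$ is cyclic by (L1), and the claim follows. If $e=1$, then $h\ne1$ because $s\notin Z$. So $X$ is non-scalar, and (L4) applies.

By Lemma 3, $V_1$ has type H or J. Type H contradicts (H). In type J we have $\dim U\ge2$, and Lemma 5(c) puts $g$ either in case (1) or in the situation of Lemma 6. So Case 1 does not occur.

*Case 2: $e\ge2$ and $U=0$.* Here $V_1$ has type A and $M=(\tau-\rho(\tau))X$. Let $Y\subseteq\omega_2$ be an eigenspace of $h$ of dimension $m$. It is invariant under $Z$ and $g_2$. Put $X_0=N_\lambda(FT_1\otimes Y)$. As in Lemma 5(b), $X_0$ is a sum of $mt$ copies of $F[x]/(x^e-\beta)$ for some $\beta$.

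The element $\tau$ cyclically permutes $et$ summands of $X_0$ of dimension $m$. So its eigenspaces on $X_0$ have dimension at most $m$, and the submodule $(\tau-\rho(\tau))X_0$ of $M$ has dimension at least $(et-1)m$. By (L2) this dimension is at most $e+mt-1$. Hence
$$(e-1)(mt-1)\le m. \tag{6.2}$$

Suppose $t\ge2$. Then $e=t=2$ and $m=1$, so $|T_1/Z|=4$. This forces $G(V_1)=Sp_2(7)$, and so $V_2\ne0$. The same argument applied to all of $X$ gives $3\dim\omega_2\le D\le2\dim\omega_2+1$, which is impossible.

So $t=1$. If $m=1$, then $X$ is cyclic and $g$ is in case (1). Thus $m\ge2$, and (6.2) gives $e=2$ or $(e,m)=(3,2)$. As $e=|T_1/Z|$, we get $G(V_1)=Sp_2(3)$ in the first case, and $Sp_2(5)$ or $GU_3(2)$ in the second. ∎

In §§6.2 and 6.3 we assume the hypotheses of Lemma 7. All blocks are small, so there are at least two.

### 6.2. Some block satisfies (α)

Take this block as $V_1$, and multiply $g$ by a scalar so that $s_1=1$. Then $U=[\xi_1]$, where $\xi_1$ has the same order as $u_1$, and
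$$M\cong\xi_1\omega_2\oplus M_{\lambda/\rho}(V_2).$$
By Lemma 4(b), $V_2$ is a single block or $G(V_2)=GU_2(2)$. This leaves three possibilities.

*(i) $V_2$ has type A, with $G(V_2)=Sp_2(3)$ or $GU_3(2)$.* Then $g_2$ has order $4$ or $9$, and $X=\omega_2$ is cyclic. If $u_1\ne1$, then $g$ is in case (1). If $u_1=1$, then (L3) and (4.1) show that $g$ is almost cyclic exactly when $G=Sp_4(3)$ and $D=4$.

*(ii) $g_2=cu_2$, with $G=Sp_4(3)$ or $GU_4(2)$.* Let $U_2=[\xi_2]$, $k=|Z|$ and $B_k=F[x]/(x^k-1)$. Lemma 2 gives, up to an overall scalar,
$$M\cong\begin{cases}\xi_1\xi_2B_k\oplus[\xi_1,\nu\xi_2]&\text{if }D=k+2,\\ \xi_1\xi_2B_k\oplus[\xi_1,\xi_2,1]&\text{if }D=k+3.\end{cases}$$
Here $\nu$ generates the $k$th roots of unity in $F$, and the second line occurs only when $\ell\ne k$.

The first module fails to be almost cyclic exactly when $\xi_1=\xi_2=1$ and $\ell\ne k$. For $Sp_4(3)$ we have $\xi_i\in\mu_3$, and the second module fails exactly when just one $\xi_i$ equals $1$. For $GU_4(2)$ we have $\xi_i=\pm1$, and it is almost cyclic exactly when $\xi_1=\xi_2=1$.

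*(iii) $g_2=\operatorname{diag}(c,c^{-1})$, with $G=GU_4(2)$.* By (W2) and Lemmas 1 and 2, $\omega_2\cong B_3\oplus[1]$. Also $M_\lambda(V_2)$ is $[1]$ if it is one-dimensional, and $[\nu,\nu^{-1}]$ otherwise. So
$$M\cong\xi_1B_3\oplus[\xi_1,1]\quad(D=5),\qquad M\cong\xi_1B_3\oplus[\xi_1,\nu,\nu^{-1}]\quad(D=6).$$
The first module is always almost cyclic. The second is almost cyclic exactly when $\xi_1=-1$.

These are the entries of Table 1 for $Sp_4(3)$ and $GU_4(2)$ with $s\notin Z$.

### 6.3. All blocks satisfy (β)

*Symplectic groups.* Distinct blocks have distinct characteristic polynomials. For $q=3$ only $x^2+1$ is available, so there cannot be two blocks. For $q=5$ only $x^2\pm x+1$ are available, so we may take $|g_1|=3$ and $|g_2|=6$. Then $h=-1$, and $m=3$ by Lemma 2. This contradicts Lemma 7.

*Unitary groups with a block $V_1$ of dimension $3$.* Here $q=2$ and $g^9=1$, so $h^3=1$. Thus $2^{n-3}=\dim\omega_2\le3m=6$, and $n\le5$. If $n=4$, then $h=z^{-1}$ is cyclic on $\omega_2$, contrary to $m=2$. So $n=5$, and we may take $g_2=\operatorname{diag}(c,c^{-1})$. Note that $g^3=(z,1)$, where $z$ generates $Z$.

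Let $\ell\ne3$. Then $M=\bigoplus_\theta M_\theta(V_1)\otimes M_{\lambda/\theta}(V_2)$, and $g^3$ acts on the three summands by distinct scalars. The summands with $\theta\ne\lambda$ are cyclic, since their second factor is one-dimensional. The remaining summand is $M_\lambda(V_1)\otimes[\nu,\nu^{-1}]$.

- If $\lambda=1$, so that $D=10$, then $M_\lambda(V_1)=[\nu,\nu^{-1}]$. Exactly one eigenvalue is repeated, and $g$ is almost cyclic.
- If $\lambda\ne1$, the spectrum on $M_\lambda(V_1)$ is a coset of $\mu_3$. Three eigenvalues are repeated, and $g$ is not almost cyclic.

Let $\ell=3$. Then $D=10$, and $g$ is unipotent on $M$ with at most $m=2$ Jordan blocks, each of size at most $9$. Almost cyclicity would force sizes $9$ and $1$, so $g^3$ would have three Jordan blocks of size $3$. Now apply Lemma 5(a) to $g^3$, splitting off its two-dimensional block. It shows that $M$ is the sum of an $8$-dimensional module and a scalar module for $g^3$, a contradiction.

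*Unitary groups with all blocks one-dimensional.* Let $d$ be the order of $g$ modulo $Z$. The $n$ eigenvalues of $g$ on $V$ are distinct and have the same $d$th power, so $n\le d\le q+1$. The module $M$ embeds in $N_\lambda FT$, which is a sum of $(q+1)^{n-1}/d$ cyclic modules. By (L2),
$$\frac{q^n-q}{q+1}\le D\le d-1+\frac{(q+1)^{n-1}}d\le n-1+\frac{(q+1)^{n-1}}n. \tag{6.3}$$

Let $q\ge4$. The quantity $(1+1/q)^n/n$ is non-increasing in $n$ for $3\le n\le q+1$, and is less than $2/3$ at $n=3$. So (6.3) gives $q^n\le3q+3(n-1)(q+1)$. For $n=3$ this says $q^3\le9q+6$, and for $n\ge4$ it implies $q^4\le3q^2+6q$. Both are false. Inequality (6.3) also fails for $(n,q)=(4,3)$.

There remains $(n,q)=(3,3)$. We may take $g=\operatorname{diag}(1,c,c^{-1})$, so that $X=\omega_2$. In characteristic $0$, the eigenvalues of $g$ on $\omega$ are $i^{a_2-a_3}$ for $(a_1,a_2,a_3)\in\{1,2,3\}^3$, and $M_1(V)$ corresponds to $a_1+a_2+a_3\equiv0\pmod4$.

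By Lemma 1, $m(X)=3$ in every characteristic. So (L2) gives $D\le\deg M+2\le6$, which forces $\lambda=1$ and $\deg M=4$. But $-1$ is not an eigenvalue on $M_1(V)$ in characteristic $0$, since $\{a_2,a_3\}=\{1,3\}$ would force $a_1\equiv0$. So $(g-1)(g^2+1)N_1$ annihilates $\omega$ in characteristic $0$, and hence over $F$. This gives $\deg M\le3$, a contradiction.

### 6.4. Unipotent elements

It remains to treat $s\in Z$. This case was studied in [1]; we include a direct proof. We may assume $g=u\ne1$. Then $\omega=(FZ\otimes U)\oplus R$, and $M$ is $U$ or $U\oplus[1]$.

Suppose $U$ has at most one repeated eigenvalue. Put $d=|u|$, $v=u^{d/p}$ and $j=\operatorname{rank}(v-1)$.

*Unitary groups.* By (W3), each primitive $d$th root of unity has multiplicity
$$\kappa=\frac{q^n\,(1-(-q)^{-j})}{d(q+1)}\ge\frac{q^{n-2}(q-1)}d$$
on $U$, and $\kappa=q^{n-1}/d$ if $j=1$. We have $d\le q^{n-2}$, with strict inequality if $n\ge6$. So $\kappa\ge2$ unless $q=2$, $n\le5$, $d=2^{n-2}$ and $j\ge2$.

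For $n=5$ and $d=8$ we have $j=1$. So the only exception is the regular unipotent class of $GU_4(2)$. There (W3) gives $U=[1,-1,-1,i,-i]$, and $u$ is almost cyclic exactly when $D=5$.

If $\kappa\ge2$, then $d=2$, and the eigenvalue $1$ has multiplicity at most $1$ on $U$. Its multiplicity on $\omega$ is therefore at most $2q+1$:
$$\tfrac12q^n\big(1+(-q)^{-j}\big)\le2q+1.$$
The left side is at least $q^{n-1}(q-1)/2$, and $q$ is even. This forces $(n,q)=(4,2)$, and then $j=1$. In this case $U=[1,-1,-1,-1,-1]$, and again $u$ is almost cyclic exactly when $D=5$.

*Symplectic groups other than $Sp_4(3)$.* First let $d>3$. By (W4), each primitive $d$th root of unity has another Galois conjugate with the same multiplicity. So each has multiplicity at most $1$ on $U$, and at most $2$ on $\omega$. Using (W1),
$$\frac{p-1}p\,q^n(1-q^{-j/2})\le\dim(v-1)\omega\le\frac{p-1}p\cdot2d. \tag{6.4}$$
This fails for $q\ge5$, where $d\le q^{n-1}$. It also fails for $q=3$ and $n\ge4$, where $d\le3^{n-2}$.

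In $Sp_6(3)$ we have $d=9$. The largest Jordan block has size $6$ or $4$, so $j=3$ or $1$. If $j=3$, the left side of (6.4) exceeds $12$. If $j=1$, then $v$ is a transvection and the middle term is $18$. The right side is $12$, so both cases are impossible.

Now let $d=3$, so that $q^n\ge27$. The multiplicity of $\xi\in\mu_3$ on $\omega$ is $\big(q^n+2\operatorname{Re}(\bar\xi\chi(u))\big)/3$. The three real parts sum to zero, so two of them are at least $-|\chi(u)|/2$. Hence two multiplicities are at least $q^n(1-q^{-1/2})/3>3$. Both eigenvalues are repeated on $U$, a contradiction.

*The group $Sp_4(3)$.* Elements of order $9$ have type J and fall under case (1). An element of order $3$ has the form $u_1\perp u_2$, and
$$U=[\xi_1,\xi_2,\xi_1\xi_2,\xi_1\xi_2].$$
A transvection is therefore almost cyclic exactly when $D=4$. The element $u_1\perp u_1^{-1}$ is almost cyclic for $D=4,5$, and $u_1\perp u_1$ is not almost cyclic for either.

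This completes the proof of Theorem B. ∎

## 7. Proof of Corollary C

We use three published results, in the range of $(n,q)$ given in the corollary.

First, for $g\notin Z$, the group $L=\langle G',g\rangle$ is generated modulo scalars by at most $\dim V$ conjugates of $g$ [7, Theorem 4.2]. The other two are the bounds in the following table. Those on the order $d$ of $g$ modulo $Z$ are from [5, §2]. Those on the degree of a non-trivial irreducible $FG'$-module that is not a Weil module follow from [6, 8, 10], as collected in [3, §2.1].

| $G$ | $d$ is at most | a non-Weil degree is at least |
|---|---|---|
| $GL_n(q)$ | $(q^n-1)/(q-1)$ | $q^{n-3}(q^{n-1}-1)$ |
| $GU_n(q)$ | $q^{n-1}+q^2$ | $q^{n-2}(q-1)(q^{n-2}-q)/(q+1)$ |
| $Sp_{2n}(q)$ | $q^{n+1}/(q-1)$ | $(q^n-1)(q^n-q)/(2(q+1))$ |

In each row the last entry exceeds $(d-1)\dim V$. This follows, respectively, from
$$q^{n-4}(q-1)>n,\qquad \frac{q-1}{q+1}(q^{n-3}-1)>n(1+q^{3-n}),\qquad q^{n-1}-1>9n.$$
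These inequalities hold at $(n,q)=(8,2)$ and $(5,4)$, and persist as $n$ and $q$ increase.

We now argue as in [3]. Suppose $\phi(g)$ is almost cyclic, and let $Y$ be an irreducible constituent of the restriction of $\phi$ to the normal subgroup $L$. Then $G'$ is non-trivial on $Y$, so $g$ is non-scalar on $Y$. By (L2), some $g-\alpha$ has rank at most $d-1$ on $Y$. The sum of the spaces $(g'-\alpha)Y$ over the generating conjugates $g'$ is a non-zero submodule. So $\dim Y\le(d-1)\dim V$.

Hence $\phi|_{G'}$ has a Weil constituent. This constituent extends to $H$, and $H/G'$ is cyclic. By Clifford theory, $\phi$ is a Weil representation up to a linear character. Theorems A and B now give the result. ∎
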